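\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[]{Shock formation in 2D Riemann problems with only rarefaction waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{2D Riemann problem; rarefaction wave; shock formation; sonic circle; hodograph transformation; characteristic decomposition}

\begin{abstract}
This paper concerns Riemann problems for the 2D Euler equations of a polytropic gas in which each initial jump is resolved by one planar rarefaction wave. The flow patterns conjectured by Zhang and Zheng in 1990 for four such waves contain no shock, but computations of Glimm et al.\ in 2008 showed one. We prove that both four-rarefaction configurations contain data for which no continuous solution exists. For any number of weak waves of size $\eps$, every bounded admissible solution has a jump of size at least $k\eps^2$, unless the waves pair up into complete plane waves to leading order. When a complete plane wave of arbitrary strength is crossed by a sufficiently weak one, a continuous solution exists if and only if the angle $\phi$ between their normals satisfies $\cos\phi=-(\gamma-1)/2$. The solutions are not assumed to be self-similar, irrotational or isentropic. We determine the flow outside the sonic circle by a hodograph transformation and a characteristic decomposition. A weighted integral then shows that this flow cannot be continued inward without a jump.
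\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In one space dimension, Riemann data whose jump is resolved by rarefaction waves produce a flow that is continuous for $t>0$. A basic question about 2D Riemann problems is whether this remains true when several planar rarefaction waves meet.

We consider a polytropic gas with adiabatic exponent $\gamma>1$, governed by
\begin{equation}\label{euler}
\left\{
\begin{array}{l}
\rho_t+\dv(\rho u)=0,\\[3pt]
(\rho u)_t+\dv(\rho u\otimes u)+\nabla p=0,\\[3pt]
E_t+\dv\big((E+p)u\big)\le0,\qquad E=\frac12\rho|u|^2+\frac{p}{\gamma-1},
\end{array}
\right.
\end{equation}
together with
\begin{equation}\label{minent}
\rho\ge0,\qquad p\ge\rho^\gamma/\gamma .
\end{equation}
Here $\rho$ is the density, $u$ the velocity and $p$ the pressure. The initial data will be isentropic, with $p=\rho^\gamma/\gamma$. An \emph{admissible solution} is a function $U=(\rho,u,p)\in L^\infty((0,T)\times\R^2)$, for some $T>0$, that satisfies \eqref{euler} in distributions, satisfies \eqref{minent} a.e., and attains its data in $L^1_{\rm loc}$. This class contains the bounded entropy solutions of the isentropic system. It also contains the bounded solutions of the full system that obey the minimum entropy principle \cite{Tadmor}.

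We measure discontinuities by
$$
\omega(U)=\sup_{0<t<T,\ x\in\R^2}\ \lim_{h\to0}\ \operatorname*{ess\,osc}_{B_h(t,x)}U ,
$$
where $B_h$ is a ball in space-time. If $U$ is continuous for $t>0$, then $\omega(U)=0$.

For an isentropic state we set
$$
\kappa=\frac{\gamma-1}{2},\qquad c=\rho^\kappa,\qquad w=\frac c\kappa ,
$$
and we identify the state with $(w,u)$. Let $e(\theta)=(\cos\theta,\sin\theta)$. A planar rarefaction wave with \emph{normal} $e$ and \emph{strength} $\sigma>0$ joins a front state $(w,u)$, on the side to which $e$ points, to the back state $(w-\sigma,u-\sigma e)$. We study \emph{rarefaction Riemann data}. These are constant, with $w>0$, in the sectors between distinct rays $L_1,\dots,L_N$ from the origin, and the jump across $L_j$ is that of a planar rarefaction wave with normal $e(\theta_j)\perp L_j$ and strength $\sigma_j$.

Zhang and Zheng \cite{ZZ} classified the data that are constant in the four quadrants and conjectured the structure of the solutions. Two of their configurations consist of rarefaction waves only, and the patterns proposed for these are continuous; see \cite{SCG,LL} for early computations. Li and Zheng \cite{LZ1} solved the interaction of two planar rarefaction waves. In \cite{LZ2} they constructed continuous solutions for the bi-symmetric four-wave configuration when the waves are sufficiently strong. On the other hand, Glimm et al.\ \cite{Glimm} found a weak transonic shock in computations of a four-rarefaction problem, and supported this by an analysis of the characteristics. The related work on semi-hyperbolic patches \cite{SZ,MLZ} solves Goursat problems in which the boundary characteristics are prescribed, rather than derived from Riemann data. Formal theory going back to Lighthill \cite{Lighthill} predicts shocks of second order along parts of a diffracted front.

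To our knowledge, the shock has not been proved to be necessary for any rarefaction Riemann data. The obstacle is the subsonic region, where the self-similar equations change type and the flow is unknown. The stability theorems for multidimensional rarefaction waves \cite{Alinhac,LY,JL} concern a smooth initial interface and do not apply here.

In this paper we prove the following.
\begin{itemize}
\item If the waves are weak, of size $\eps$, and do not pair up into complete plane waves to leading order, then every admissible solution has $\omega(U)\ge k\eps^2$ (Theorem \ref{thmA}).
\item Let a complete plane wave of arbitrary strength be crossed by one of small strength $b$, with normals at an angle $\phi$. Then $\omega(U)\ge kb^2$ for every admissible solution, except when $\cos\phi=-\kappa$. In that case there is a continuous solution (Theorem \ref{thmB}).
\end{itemize}
Hence, for every $\gamma>1$, the conjectured continuity fails in both four-rarefaction configurations (Corollary \ref{cor}). We do not cover all strengths, and we do not construct the solutions with shocks. Section 6 lists what remains open.

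The first half of the proof follows the method by which Lai \cite{Lai} treats oblique wave interactions in a duct; see Lai and Sheng \cite{LS} for self-similar flows of nonconvex gases. Each interaction is solved as a Goursat problem in a hodograph plane. A characteristic decomposition preserves signs, so the hodograph map can be inverted and the outgoing waves form no envelope. For self-similar flow these tools go back to \cite{LZZ,LZ1}. They give us the exact flow down to the sonic circle, including the point where each weak wave ends. The relative energy method \cite{Dafermos,CC,FK} shows that every continuous solution agrees with this flow.

The second half shows that the end point of a weak rarefaction wave forces a jump. We use a weighted integral of the kind introduced by Sideris \cite{Sideris}, with a scale-invariant weight that is almost singular on a tangent line of the sonic circle. The unknown subsonic flow enters only through a term of favorable sign and a term bounded by the energy.

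Section 2 contains the characteristic form of the equations and the relative energy inequality. In Section 3 we construct the flow outside the sonic circle. In Section 4 we prove a uniqueness lemma and the obstruction at an end point. The main theorems are stated and proved in Section 5, and Section 6 applies them to the four-quadrant problem.

\section{Systems of self-similar flow}

\subsection{Characteristic equation and simple waves}
An isentropic flow that depends only on $\xi=x/t$ satisfies
\begin{equation}\label{ss}
(u-\xi)\cdot\nabla w+c\dv u=0,\qquad (u-\xi)\cdot\nabla u+c\nabla w=0 .
\end{equation}
These equations hold at any point where $(\nabla w,\nabla u)$ is a linear combination of terms $(e,e\otimes e)$, with unit vectors $e$ that satisfy the characteristic equation
\begin{equation}\label{char}
(\xi-u)\cdot e=c .
\end{equation}
Thus the characteristic lines of a constant state are the tangents of its \emph{sonic circle} $|\xi-u|=c$. We write $e^\perp(\theta)=e(\theta+\pi/2)$.

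A \emph{simple wave of type $\pm$} is given by smooth functions $(w,u,\theta)(r)$, $0\le r\le\alpha$, with $w'<0$ and $u'=w'e(\theta)$. The state $(w,u)(r)$ is assigned to a portion of the half-line
$$
\xi(r,\ell)=u+c\,e(\theta)\mp\ell\,e^\perp(\theta),\qquad \ell>0 .
$$
The wave runs toward its sonic points $\ell=0$. Its front state corresponds to $r=0$, and its strength is $w(0)-w(\alpha)$. We call
\begin{equation}\label{spread}
-\xi_r\cdot e(\theta)=-(1+\kappa)w'\mp\ell\theta'
\end{equation}
the \emph{spread}. Where the spread is positive, $(r,\ell)$ are local coordinates and \eqref{ss} holds. The spread is affine in $\ell$ and positive at $\ell=0$. So if it is positive at some point of a line, it stays positive up to the sonic point of that line.

A planar rarefaction wave has $w'=-1$ and $\theta'=0$. In it, $\nabla_xu=e\otimes e/((1+\kappa)t)\ge0$.

\subsection{Hodograph transformation and characteristic decomposition}
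Where $|\xi-u|>c$, equation \eqref{char} has two solutions $e_\pm=e(\theta_\pm)$, with $\delta=(\theta_+-\theta_-)/2\in(0,\pi/2)$. They satisfy
\begin{equation}\label{xi}
\xi-u=c\,e_+-c\tan\delta\,e_+^\perp=c\,e_-+c\tan\delta\,e_-^\perp .
\end{equation}
We take labels $r$, $s$ of the two families of characteristics as independent variables, and consider
\begin{equation}\label{hod}
\left\{
\begin{array}{l}
w_r=-P,\qquad w_s=-Q,\\[3pt]
\partial_s\theta_+=\Lambda Q,\qquad\partial_r\theta_-=-\Lambda P,\\[3pt]
P_s=Q_r=-\Lambda\cot\delta\,PQ,
\end{array}
\right.
\qquad \Lambda=\frac{\kappa+\cos2\delta}{c\tan\delta}.
\end{equation}
The last line is the characteristic decomposition. It preserves the signs of $P$ and $Q$.

\begin{lem}\label{lemhod}
Let \eqref{hod} have a smooth solution on a rectangle, with $w>0$ and $0<\delta<\pi/2$. Then the form $-Pe_+\,dr-Qe_-\,ds$ is closed. Let $u$ be a primitive and define $\xi$ by \eqref{xi}. Then $\xi_r=-Ae_-^\perp$ and $\xi_s=Be_+^\perp$, where
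\begin{equation}\label{AB}
A\sin2\delta=(1+\kappa)P-c\tan\delta\,\partial_r\theta_+,\qquad
B\sin2\delta=(1+\kappa)Q+c\tan\delta\,\partial_s\theta_- .
\end{equation}
Moreover,
\begin{equation}\label{As}
\sin2\delta\,A_s=\Big(\cos2\delta\,\partial_s\theta_--\frac{2B\cos^2\delta}{c}\Big)A+\frac{(1+\kappa)BP}{c\tan\delta}.
\end{equation}
If $(r,s)\mapsto\xi$ is a diffeomorphism, then $(w,u)$ solves \eqref{ss} on its image.
\end{lem}

\begin{proof}
We have
$$
(Pe_+)_s-(Qe_-)_r=(e_+-e_-)P_s+\Lambda PQ(e_+^\perp+e_-^\perp).
$$
This vanishes because $e_+-e_-=\tan\delta\,(e_+^\perp+e_-^\perp)$.

Differentiating $(\xi-u)\cdot e_+=c$ in $s$ gives
$$
\xi_s\cdot e_+=-(\kappa+\cos2\delta)Q+c\tan\delta\,\partial_s\theta_+=0 .
$$
In the same way $\xi_r\cdot e_-=0$. Differentiating $(\xi-u)\cdot e_+=c$ in $r$, and $(\xi-u)\cdot e_-=c$ in $s$, gives \eqref{AB}.

The $e_+$ component of $\xi_{rs}=\xi_{sr}$ reads
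$$
\sin2\delta\,A_s=A\cos2\delta\,\partial_s\theta_-+B\,\partial_r\theta_+ .
$$
We eliminate $\partial_r\theta_+$ by \eqref{AB} and obtain \eqref{As}.

Finally, $\nabla r$ is parallel to $e_+$ and $\nabla s$ is parallel to $e_-$. So $(\nabla w,\nabla u)$ is a linear combination of $(e_\pm,e_\pm\otimes e_\pm)$, and \eqref{ss} follows.
\end{proof}

\subsection{Relative energy}
Let $U$ be admissible. Let $\bar U$ be a locally Lipschitz isentropic solution with values in a compact subset of $\{w>0\}$. Put
$$
v=u-\bar u,\qquad \Pi=p-\bar p-\bar c^2(\rho-\bar\rho),
$$
$$
\E=\E(U|\bar U)=\frac12\rho|v|^2+\frac{\Pi}{\gamma-1},\qquad q=\E u+(p-\bar p)v .
$$
We multiply the three lines of \eqref{euler} by $\frac12|\bar u|^2-\frac{\bar c^2}{\gamma-1}$, $-\bar u$ and $1$, add them, and use the equations for $\bar U$. This gives the standard inequality
\begin{equation}\label{rel}
\E_t+\dv q\le-\rho\,v\cdot(v\cdot\nabla\bar u)-\Pi\dv\bar u .
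\end{equation}
Its right side is at most $C|\nabla\bar u|\,\E$. It is nonpositive if $\bar U$ is a constant state or a planar rarefaction wave.

By \eqref{minent},
$$
\Pi\ge\Pi_0(\rho):=\frac{\rho^\gamma-\bar\rho^\gamma}{\gamma}-\bar c^2(\rho-\bar\rho).
$$
The function $\Pi_0$ is convex and equals $\frac{(\gamma-1)\bar c^2}{2\bar\rho}(\rho-\bar\rho)^2+O(|\rho-\bar\rho|^3)$ near $\bar\rho$. Since $|p-\bar p|\le\bar c^2|\rho-\bar\rho|+\Pi$, the Cauchy inequality yields
\begin{gather}
|q-\E\bar u|\le\big(\bar c+C|U-\bar U|\big)\E\qquad\mbox{if }|U-\bar U|\le1/C,\label{flux}\\
|\rho-\bar\rho|+\rho|v|+\rho|v|^2+|p-\bar p|\le C(\sqrt\E+\E).\label{L1}
\end{gather}
Here $C$ depends only on $\gamma$ and the compact set. We also have $|q|\le M\E$, with a constant $M$ that depends on $\|U\|_{L^\infty}$ as well.

\subsection{Notation}
The letters $C$ and $k$ denote positive constants that do not depend on the small parameter $\eps$. We say that $U=\bar U$ on a set of values of $\xi$ if $U(t,x)=\bar U(x/t)$ for a.e.\ $(t,x)$ with $x/t$ in that set. For large $|\xi|$, the $N$ planar waves along the rays $L_j$ are disjoint. With the constant states between them they form a solution, which we denote by $U^\infty$.

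\section{Wave interactions outside the sonic circle}

\subsection{Goursat problem}
We call a family of simple waves, depending on $\eps$, \emph{regular} if two conditions hold uniformly in $\eps$. First, $(w,u,\theta)$ and their derivatives of each order are bounded. Second, $w$, $-w'$ and the spread are bounded below by positive constants on the portion in use. Planar waves away from vacuum are regular.

Suppose that a planar wave of type $-$, with $\theta_-=0$, front state $(1/\kappa,0)$ and strength $a<1/\kappa$, is crossed by a characteristic of the other family. By \eqref{hod}, the angle $\theta_+=2\delta$ along this characteristic solves
\begin{equation}\label{refr}
\frac{d\theta_+}{ds}=\frac{\kappa+\cos\theta_+}{(1-\kappa s)\tan(\theta_+/2)},\qquad0\le s\le a .
\end{equation}
The right side is smooth for $\theta_+\in(0,\pi]$, positive near $0$, and zero at $\pi$. So a solution that starts at $\phi\in(0,\pi)$ stays in $(0,\pi)$. We denote its value at $s=a$ by $\Theta(\phi)$. The map $\Theta$ is a local diffeomorphism. Each solution is either constant or strictly monotone, and therefore
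\begin{equation}\label{Theta}
\Theta(\phi)=\phi\quad\mbox{if and only if}\quad\cos\phi=-\kappa .
\end{equation}

\begin{lem}\label{lemcross}
Let $W_+$ $(0\le r\le\alpha)$ and $W_-$ $(0\le s\le\beta)$ be regular simple waves of types $+$ and $-$ with the same front state. Assume that their first lines meet, and that $\theta_+(0)-\theta_-(0)$ lies in a fixed compact subset of $(0,\pi)$. Assume one of the following:
\begin{itemize}
\item[(i)] $\alpha,\beta\le\eps$;
\item[(ii)] $W_-$ is the planar wave above, with $\beta=a$ fixed, and $W_+$ is planar with $\theta_+=\phi$ and $\alpha=\eps$.
\end{itemize}
Then, for small $\eps$, the interaction has a Lipschitz solution. It consists of a smooth interaction region and two regular transmitted simple waves, separated by constant states. The transmitted waves extend to their sonic points.

In case {\rm(i)}, the states and angles change by $O(\eps)$, and each strength is multiplied by $1+O(\eps)$. In case {\rm(ii)}, the transmitted wave of type $-$ is $O(\eps)$-close to $W_-$. The one of type $+$ has angle $\Theta(\phi)+O(\eps)$ and strength between $k\eps$ and $C\eps$.
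\end{lem}

\begin{proof}
There are three steps.

\noindent{\it Step 1.}
We solve \eqref{hod} on $[0,\alpha]\times[0,\beta]$. The values of $(\theta_+,P)$ on $s=0$ are taken from $W_+$, and those of $(\theta_-,Q,w)$ on $r=0$ from $W_-$. On $r=0$, the equations for $(\theta_+,P)$ are ordinary differential equations in $s$. They are solvable on $[0,\beta]$, with $\delta$ in a compact subset of $(0,\pi/2)$. In case (i) this holds because $\beta$ is small. In case (ii) they reduce to \eqref{refr} and a linear equation for $P$.

Given functions $(\theta_-,Q,w)$ close to their values on $r=0$, we solve for $(\theta_+,P)$ in $s$. We then update $(\theta_-,Q,w)$ by integrating in $r$. This map is a contraction in the supremum norm, with constant $O(\alpha)$. Its fixed point also satisfies $w_s=-Q$, because $(w_s+Q)_r=0$. The derivatives solve linear systems of the same form, so they are bounded uniformly in $\eps$. The last line of \eqref{hod} gives $P,Q\ge k$.

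\noindent{\it Step 2.}
Define $u$ and $\xi$ as in Lemma \ref{lemhod}, with $u(0,0)$ equal to the front velocity. The curves $\xi(r,0)$ and $\xi(0,s)$ cross $W_+$ and $W_-$ respectively, and they carry the states of those waves. On them, the quantities in \eqref{AB} are the spreads \eqref{spread}. Hence $A(0,0)\ge k$ and $B(0,s)\ge k$.

The last term of \eqref{As} is positive on $r=0$, so $A(0,s)\ge k$. As $\alpha$ is small, $A,B\ge k$ on the whole rectangle. The curve $\xi(0,s)$ is embedded: it is short in case (i), and $\xi_1$ decreases along it in case (ii). So $\xi$ embeds the thin rectangle, and Lemma \ref{lemhod} gives a solution in its image.

\noindent{\it Step 3.}
The functions $(w,u,\theta_+)(r,\beta)$ and $(w,u,\theta_-)(\alpha,s)$ define simple waves of types $+$ and $-$. By \eqref{AB} their spreads are at least $k$ where they leave the interaction region, and therefore all the way to their sonic points. Their parametrizations are injective there, because each wave is either thin or $C^1$-close to a planar wave. We place the constant state $(w,u)(\alpha,\beta)$ between them. The resulting function is continuous and piecewise smooth, so it is a Lipschitz solution.

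The transmitted strengths are $\int_0^\alpha P(r,\beta)\,dr$ and $\int_0^\beta Q(\alpha,s)\,ds$. The stated estimates follow from the derivative bounds of Step 1.
\end{proof}

\subsection{Interactions of weak waves}
We first name the local structure that will be shown to force a jump. Equations \eqref{euler}--\eqref{minent} are invariant under Galilean and orthogonal transformations, and under a scaling that normalizes any given isentropic state to $c=\rho=1$.

\begin{defn}\label{defend}
Let $V$ be a constant state. A family $U^\eps$, $\eps\to0$, has an \emph{end point} at a point of the sonic circle of $V$ if the following holds after normalizing $V$ to $c=1$, $u=0$, and the point to $(1,0)$. There are a disc $\mathcal N$ centered at $(1,0)$ and constant states $V_l,V_h=V+O(\eps)$ with
\begin{equation}\label{jump}
\sigma:=w_h-w_l\ge k\eps,\qquad u_h-u_l=\sigma e(0)+O(\eps^2).
\end{equation}
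For each $\mu>0$ and all sufficiently small $\eps$, in $\mathcal N\cap\{|\xi|\ge1+\mu\}$ we have $|U^\eps-V|\le C\eps$ and
$$
U^\eps=V_l\ \mbox{ where }\xi_1\le1-\mu,\ \xi_2>0;\qquad
U^\eps=V_h\ \mbox{ where }\xi_1\le1-\mu,\ \xi_2<0 .
$$
The disc, the states and the constants do not depend on $\mu$.
\end{defn}

Now fix the rays $L_j$ and the normals $e(\theta_j)$. Let $U^0$ be one of the initial states, normalized to $c=1$, $u=0$, and put $\eps=\max_j\sigma_j$. Two waves are called \emph{partners} if they lie on opposite rays and have the same normal. Let $\sigma_j^*$ be the strength of the partner of the $j$-th wave, with $\sigma_j^*=0$ if there is none.

\begin{prop}\label{propA}
For every $\mu>0$ and all small $\eps$, there is a Lipschitz solution $\bar U$ of \eqref{ss} in $\{|\xi|>1+\mu\}$. It equals $U^\infty$ for large $|\xi|$ and satisfies $|\bar U-U^0|\le C\eps$. If $\sigma_j-\sigma_j^*\ge\lambda\eps$ for fixed $j$ and $\lambda>0$, then $\bar U$ has an end point at $e(\theta_j)$, with $V=U^0$.
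\end{prop}

\begin{proof}
As $\eps\to0$, the $j$-th wave concentrates on the half-line $e(\theta_j)+L_j$, which is tangent to the unit circle. Only two tangents pass through a point outside the circle. So these half-lines meet there only in pairs, transversally, and at finitely many points. At each such point the two waves have opposite types.

We treat the crossings in order of decreasing $|\xi|$. At each one, the incoming waves are regular, and the constant state between them is the front state of both. Lemma \ref{lemcross}(i) continues the solution, and the transmitted waves are regular again. After finitely many steps we have $\bar U$. Every wave stays within $C\eps$ of its half-line. Its angle is $\theta_j+O(\eps)$ and its strength is $\sigma_j+O(\eps^2)$.

Rotate and reflect so that $\theta_j=0$ and $L_j$ points upward. Choose $\mathcal N$ so that it meets no half-line other than those of this wave and its partner. Let $V_l$ be the state behind the $j$-th wave in $\mathcal N$. Let $V_h$ be the state behind the partner, or the state in front of the $j$-th wave if there is no partner. Then \eqref{jump} holds with $\sigma=\sigma_j-\sigma_j^*+O(\eps^2)$.
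\end{proof}

\subsection{Interaction of a strong wave with a weak wave}
Let $0<\phi<\pi$, $a,b>0$ and $a+b<1/\kappa$. We consider the data
\begin{equation}\label{dataB}
(w,u)|_{t=0}=(1/\kappa,0)-a\,\mathbf 1_{\{x\cdot e(0)<0\}}\,(1,e(0))-b\,\mathbf 1_{\{x\cdot e(\phi)<0\}}\,(1,e(\phi)).
\end{equation}
These are rarefaction Riemann data on four rays, and every wave has a partner of the same strength. We fix $a$ and $\phi$, and put $\eps=b$.

Here $U^0$ denotes the solution for $b=0$. It is a planar wave in the strip $1-(1+\kappa)a\le\xi_1\le1$, with back state $V=(w_V,u_V)=(1/\kappa-a,-ae(0))$. Let $K_0$ be the union of the closed sonic disc of $V$ and the part $\xi_2\le0$ of this strip.

\begin{prop}\label{propB}
Assume $\cos\phi\ne-\kappa$. For every $\mu>0$ and all small $b$, there is a Lipschitz solution $\bar U$ of \eqref{ss} in $\{\operatorname{dist}(\xi,K_0)>\mu\}$. It equals $U^\infty$ for large $|\xi|$ and satisfies $|\bar U-U^0|\le Cb$. It has an end point at $u_V+c_Ve(\Theta(\phi))$.
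\end{prop}

\begin{proof}
The strong wave on the lower ray lies within $Cb$ of $K_0$, so it plays no role. The two waves adjacent to the state $(1/\kappa,0)$ interact as in Lemma \ref{lemcross}(ii). The transmitted strong wave runs down to $\xi_2=O(b)$. The transmitted weak wave has type $+$ and front state $V$. It leaves the strip at a distance $c_V\tan(\Theta/2)+O(b)$ from its sonic points, where $\Theta=\Theta(\phi)$. These points lie within $Cb$ of $u_V+c_Ve(\Theta)$.

The remaining wave is weak and planar. It has type $-$, front state $V$ and angle $\phi$. By \eqref{Theta}, $\Theta\ne\phi$. If $\Theta<\phi$, the two weak waves do not meet. If $\Theta>\phi$, they meet at a distance $c_V\tan((\Theta-\phi)/2)+O(b)$ from their sonic points. This is outside the strip, and Lemma \ref{lemcross}(i) applies. There are no other crossings, so $\bar U$ is constructed. The bound on $\bar U-U^0$ follows from Lemma \ref{lemcross}, since $U^0$ is Lipschitz.

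A small fixed disc around $u_V+c_Ve(\Theta)$ meets only the transmitted weak wave. Its strength is at least $kb$ and its angle is $\Theta+O(b)$. We take for $V_h$ and $V_l$ its front and back states in that disc.
\end{proof}

\section{Admissible solutions near the sonic circle}

\subsection{Uniqueness ahead of a supersonic surface}
The next lemma says that a solution with small jumps cannot invade a Lipschitz flow much faster than sound.

\begin{lem}\label{lemsweep}
Let $\bar U$ be a Lipschitz solution of \eqref{ss} in an open set $\mathcal O$, with values in a fixed compact subset of $\{w>0\}$. Let $S(t,x)$ be positively homogeneous of degree one and $C^1$ for $x/t\in\mathcal O$. Assume that there $\nabla S\ne0$ and
\begin{equation}\label{super}
S_t+\bar u\cdot\nabla S+\bar c|\nabla S|\le-\nu|\nabla S|,\qquad0<\nu\le1 .
\end{equation}
Let $U$ be admissible with $\omega(U)\le\nu/C_*$, where $C_*$ depends only on $\gamma$ and the compact set. If $U=\bar U$ on $(\mathcal O\cap\{S>0\})\setminus K$ for some compact $K\subset\mathcal O$, then $U=\bar U$ on $\mathcal O\cap\{S>0\}$.
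\end{lem}

\begin{proof}
Fix $T'<T$. For $z>0$ put
$$
\Omega_z=\{0<t<T',\ x/t\in\mathcal O,\ S>z\},\qquad K_z=\{0<t\le T',\ x/t\in K,\ S\ge z\}.
$$
Since $S\le Ct$ for $x/t\in K$, the set $K_z$ is a compact subset of $\{t>0\}$, and it is empty for large $z$. Let $z_*$ be the infimum of those $z$ for which $U=\bar U$ a.e.\ in $\Omega_z$. Suppose that $z_*>0$.

By \eqref{super}, $S$ increases in the direction $-(1,\bar u)$. So every point of $K_{z_*}$ is in the closure of the open set $\Omega_{z_*}$, where $U=\bar U$. Hence $|U-\bar U|\le2\nu/C_*$ a.e.\ in a neighborhood of $K_{z_*}$. This neighborhood contains $K_z$ for some $z\in(0,z_*)$, so the same bound holds a.e.\ in $\Omega_z$.

If $C_*$ is large, \eqref{flux} and \eqref{super} give $\E S_t+q\cdot\nabla S\le0$ in $\Omega_z$. The function $\E\,(S-z)_+$ is supported in $K_z$, where $\nabla_x\bar u$ is bounded. Testing \eqref{rel} with $(S-z)_+$, we get
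$$
\frac{d}{dt}\int_{x/t\in\mathcal O}\E\,(S-z)_+\,dx\le C_z\int_{x/t\in\mathcal O}\E\,(S-z)_+\,dx ,\qquad t<T'.
$$
The integral vanishes for small $t$, and so for all $t<T'$. This contradicts the choice of $z_*$.
\end{proof}

From now on, $\chi$ is a smooth nonincreasing function that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.

\begin{lem}\label{lemfar}
Consider the data of Section 3.2 or Section 3.3, with the corresponding $U^0$ and small $\eps$. There are $R$, $C$ and $\omega_0>0$, independent of $\eps$, such that every admissible solution with $\omega(U)\le\omega_0$ equals $U^\infty$ for $|\xi|>R$ and satisfies
\begin{equation}\label{energy}
\int_{|\xi|\le R}\E(U|U^0)(t,t\xi)\,d\xi\le C\eps^2\qquad\mbox{for a.e. }t .
\end{equation}
Any larger fixed $R$ may also be used.
\end{lem}

\begin{proof}
Let $M$ be a constant with $|q|\le M\E$ relative to each of the $N$ planar waves. If $|x|/t$ is large, the disc of radius $2Mt$ around $x$ meets at most one ray $L_j$. In that disc the data are those of a single planar wave or a constant state. We integrate \eqref{rel}, relative to that solution, over the backward cone of speed $M$ with this base. The right side is nonpositive and $\E\to0$ in $L^1_{\rm loc}$ as $t\to0$. Hence $U=U^\infty$ for $|\xi|\ge M'$, where $M'$ may depend on $U$.

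Choose $R$ so that $U^\infty$ is defined for $|\xi|>R-1$ and $|u^\infty|+c^\infty\le R-1$. Lemma \ref{lemsweep}, with $S=|x|-Rt$ and $\nu=1$, gives $U=U^\infty$ for $|\xi|>R$.

Now test \eqref{rel}, relative to $U^0$, with $\chi(|x|/(Rt))$. The right side is nonpositive. Where the cutoff is not locally constant, $U-U^0=U^\infty-U^0=O(\eps)$. Thus $\frac{d}{dt}\int\chi\E\,dx\le C\eps^2t$. The integral tends to zero as $t\to0$, and \eqref{energy} follows.
\end{proof}

\subsection{The end point of a weak rarefaction wave}

\begin{prop}\label{propend}
There is no sequence of admissible solutions $U=U^\eps$, $\eps\to0$, with all of the following properties:
\begin{itemize}
\item[(a)] $U^\eps$ has an end point, in the sense of Definition \ref{defend};
\item[(b)] $\int_{\mathcal N}\E(U^\eps|V)(t,t\xi)\,d\xi\le C\eps^2$ for a.e.\ $t$;
\item[(c)] $\omega(U^\eps)=o(\eps^2)$.
\end{itemize}
\end{prop}

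\begin{proof}
Suppose there is one. We pass to the frame in which $u_l=0$. This shifts $\xi$ and $u$ by $O(\eps)$, and (a)--(c) persist with a slightly smaller disc $\mathcal N$. Write $\bar\rho,\bar c,\bar p$ for the density, sound speed and pressure of $V_l$. By (c) we can choose $\eta=\eta_\eps>0$ with
$$
\omega(U^\eps)=o(\eta),\qquad\eta=o(\eps^2).
$$
We use three small constants $d_1$, $\vartheta$ and $\mu$, chosen in this order, and then let $\eps\to0$. Put
$$
e=e(\vartheta),\qquad d=\bar c-\xi\cdot e,\qquad D=d+\eta,\qquad
\zeta(\xi)=\chi\Big(\frac d{d_1}\Big)\,\chi\Big(\frac{|\xi|-1}{\mu}\Big).
$$
We fix $d_1$ so that $\operatorname{supp}\zeta\subset\mathcal N$ for all small $\vartheta$, $\mu$ and $\eps$. We always take $\mu\ll\vartheta^2\ll d_1$. The argument has four steps.

\vskip4pt\noindent{\it Step 1. The state $V_l$ extends almost to its sonic circle.}
Let $|\theta-\vartheta|\le\vartheta/2$, and consider the cap
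$$
\mathcal O=\{|\xi|<1+3\mu,\ \xi\cdot e(\theta)>\bar c\}.
$$
Its angular width is $O(\sqrt\mu)$, so it lies in $\mathcal N\cap\{\xi_1\le1-\mu,\ \xi_2>0\}$. By (a), $U=V_l$ in the part of $\mathcal O$ where $|\xi|\ge1+\mu$. We apply Lemma \ref{lemsweep} with
$$
\bar U=V_l,\qquad S=x\cdot e(\theta)-(\bar c+\eta/2)t,\qquad\nu=\eta/2 .
$$
It gives $U=V_l$ in $\mathcal O\cap\{\xi\cdot e(\theta)>\bar c+\eta/2\}$. Letting $\theta$ vary, we find that $U=V_l$ on $\operatorname{supp}\zeta$ outside the two sets
$$
\Sigma_1=\{|\xi|\le\bar c+\eta/2\},\qquad\Sigma_2=\{|\xi|\le1+2\mu,\ |\arg\xi-\vartheta|\ge\vartheta/2\}.
$$
We have $D\ge\eta/2$ on $\Sigma_1$ and $D\ge\vartheta^2/16$ on $\Sigma_2$.

\vskip4pt\noindent{\it Step 2. A weighted identity.}
Set
$$
W=\bar c(\rho-\bar\rho)+\rho\,u\cdot e,\qquad F=\bar c\rho u+\rho(u\cdot e)u+(p-\bar p)e .
$$
The equations of mass and momentum give $W_t+\dv F=0$. Both $W$ and $F$ vanish where $U=V_l$, and
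$$
G:=F\cdot e-\bar cW=\rho(u\cdot e)^2+p-\bar p-\bar c^2(\rho-\bar\rho).
$$
We test the conservation law with $t^{-2}Z(x/t)$, where $Z=\zeta D^{-2}$. By Step 1, $Z$ may be changed to a smooth function on $\{D<\eta/4\}$ without affecting any integral. The function
$$
I(t)=\int Z(\xi)\,W(t,t\xi)\,d\xi
$$
is bounded on $(0,T)$ for each fixed $\eps$. In the sense of distributions,
$$
tI'(t)=\int\big(\nabla Z\cdot(F-\xi W)-2ZW\big)\,d\xi .
$$
Now $\nabla D=-e$ and $(F-\xi W)\cdot e=G+dW$. Therefore
\begin{equation}\label{ident}
tI'(t)=2\int\zeta\,\frac{G-\eta W}{D^3}\,d\xi+\int\frac{\nabla\zeta\cdot(F-\xi W)}{D^2}\,d\xi=I_1+I_2+I_3 .
\end{equation}
Here $I_1$ is the first integral. The terms $I_2$ and $I_3$ are the parts of the second integral in which the gradient falls on the first and the second factor of $\zeta$.

\vskip4pt\noindent{\it Step 3. The terms that contain the unknown flow.}
Completing the square in $u\cdot e$ and using \eqref{minent}, we get
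$$
G-\eta W\ge\Pi_0(\rho)-\Big(\eta\bar c+\frac{\eta^2}4\Big)(\rho-\bar\rho)-\frac{\eta^2\bar\rho}4\ge-C\eta^2
$$
for all $\rho\ge0$. The last inequality holds because $\Pi_0$ is convex and has a nondegenerate minimum $0$ at $\bar\rho$.

The chord of $\Sigma_1$ on which $D$ takes a given value has length at most $C\sqrt D$. Hence
\begin{equation}\label{I1}
I_1\ge-C\eta^2\Big(\int_{\eta/2}^\infty D^{-5/2}\,dD+\vartheta^{-6}\Big)\ge-C\sqrt\eta-C\eta^2\vartheta^{-6}=-o(\eps).
\end{equation}

In $I_2$ we have $D\ge d_1$. By \eqref{L1} and $V_l=V+O(\eps)$,
$$
|F|+|W|\le C\big(\eps+\sqrt{\E(U|V)}+\E(U|V)\big).
$$
So (b) gives
\begin{equation}\label{I2}
|I_2|\le C_1\eps ,
\end{equation}
where $C_1$ depends on $d_1$ but not on $\vartheta$ or $\mu$.

\vskip4pt\noindent{\it Step 4. The term that contains the known flow.}
The integral $I_3$ extends over the shell $1+\mu\le|\xi|\le1+2\mu$, where (a) applies. The part with $\xi_1\le1-\mu$, $\xi_2>0$ contributes nothing. The part with $\xi_1>1-\mu$ has angular width $O(\sqrt\mu)$ and lies in $\Sigma_2$. It contributes $O(\eps\sqrt\mu\,\vartheta^{-4})$.

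In the remaining part $U=V_h$. Since $d\rho=\rho\,dw/c$, \eqref{jump} gives
$$
W=\sigma(1+\cos\vartheta)+O(\eps^2),\qquad F=\sigma\big(e(0)+e\big)+O(\eps^2).
$$
Write $\xi=|\xi|e(-\tau)$, with $\tau>0$. Then
$$
-(F-\xi W)\cdot e(-\tau)=\sigma n(\tau)+O(\eps\mu+\eps^2),\qquad D=1-\cos(\tau+\vartheta)+O(\mu+\eps),
$$
where
$$
n(\tau)=(1-\cos\tau)+\big(\cos\vartheta-\cos(\tau+\vartheta)\big)\ge0 .
$$
The gradient of the second factor of $\zeta$ points inward, and its radial integral has absolute value one. For $\vartheta\le\tau\le2\vartheta$, the first factor of $\zeta$ equals one, $n(\tau)\ge\vartheta^2/4$, and $1-\cos(\tau+\vartheta)\le9\vartheta^2/2$. We keep this interval and discard the rest of the nonnegative main term. This yields
\begin{equation}\label{I3}
I_3\ge\frac{\sigma}{81\vartheta}-C_\vartheta\,\eps(\sqrt\mu+\eps).
\end{equation}

Recall that $\sigma\ge k\eps$. Choose $\vartheta$ so that $k/(81\vartheta)\ge C_1+3$, and then $\mu$ so that $C_\vartheta\sqrt\mu\le1$. For small $\eps$, \eqref{ident}--\eqref{I3} give
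$$
tI'(t)\ge\eps\qquad\mbox{on }(0,T).
$$
Then $I(t)\to-\infty$ as $t\to0$, although $I$ is bounded. This contradiction proves the proposition.
\end{proof}

\section{Shock formation in rarefaction Riemann problems}

\subsection{Weak waves}
We use the notation of Section 3.2.

\begin{thm}\label{thmA}
Fix $\gamma>1$, $\lambda>0$, the rays $L_j$ and the normals $e(\theta_j)$. There are $\eps_0,k>0$ with the following property. Consider rarefaction Riemann data in which one state has $c=1$. Assume that $\eps=\max_j\sigma_j\le\eps_0$ and that
$$
\sigma_j-\sigma_j^*\ge\lambda\eps\qquad\mbox{for some }j .
$$
Then every admissible solution, on any time interval $(0,T)$, satisfies $\omega(U)\ge k\eps^2$. In particular, no admissible solution is continuous for $t>0$.
\end{thm}

\begin{proof}
Otherwise there is a sequence of data and solutions with $\eps\to0$ and $\omega(U)=o(\eps^2)$. We may assume that $j$ is fixed and that the state with $c=1$ is at rest.

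Let $\mu\in(0,1)$, and let $\bar U$ be the solution of Proposition \ref{propA} in $\mathcal O=\{|\xi|>1+\mu/4\}$. By Lemma \ref{lemfar}, $U=\bar U$ for large $|\xi|$. Since $\bar U=U^0+O(\eps)$, the function $S=|x|-(1+\mu/2)t$ satisfies \eqref{super} with $\nu=\mu/4$ when $\eps$ is small. By Lemma \ref{lemsweep}, $U=\bar U$ for $|\xi|>1+\mu/2$.

Thus $U$ has an end point at $e(\theta_j)$. Property (b) of Proposition \ref{propend} follows from \eqref{energy}, and (c) holds by assumption. This is impossible by that proposition.
\end{proof}

\subsection{A strong wave crossed by a weak wave}

\begin{thm}\label{thmB}
Let $\gamma>1$, $0<\phi<\pi$ and $0<a<1/\kappa$, and consider the data \eqref{dataB}.
\begin{itemize}
\item[(i)] If $\cos\phi\ne-\kappa$, there are $b_0,k>0$ such that, for $0<b\le b_0$, every admissible solution on any time interval $(0,T)$ satisfies $\omega(U)\ge kb^2$.
\item[(ii)] If $\cos\phi=-\kappa$, there is a Lipschitz self-similar solution for every $b\in(0,1/\kappa-a)$.
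\end{itemize}
\end{thm}

\begin{proof}
(i) Suppose that there is a sequence with $b\to0$ and $\omega(U)=o(b^2)$. We need surfaces adapted to the strong wave.

For $\psi$ in a small closed interval around $\phi$, we form a curve from three pieces. To the right of the strip it is the line $\xi\cdot e(\psi)=1$. In the strip it is the characteristic
$$
\xi=\Big(1-(1+\kappa)s,\ (1-\kappa s)\tan\frac{\theta_+(s)}2\Big),\qquad0\le s\le a,
$$
where $\theta_+$ solves \eqref{refr} with $\theta_+(0)=\psi$. To the left of the strip it is the line $(\xi-u_V)\cdot e(\Theta(\psi))=c_V$.

By Lemma \ref{lemhod}, the normal of the middle piece is $e(\theta_+)$, and $0<\theta_+<\pi$. So the curve is a $C^1$ graph $\xi_2=\Gamma_\psi(\xi_1)$ with bounded slope. Its upward normal satisfies \eqref{char} for $U^0$. It is tangent to the sonic circle of $V$, and $\Gamma_\psi>0$ in the strip. Hence, for $\mu>0$, the set $\{\xi_2>\Gamma_\psi(\xi_1)+\mu/4\}$ has positive distance from $K_0$.

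Put
$$
S=x_2-t\,\Gamma_\psi(x_1/t)-\mu t/2 .
$$
The flow $U^0$ is independent of $x_2$, and its second velocity component is zero. So \eqref{char} on the graph implies
$$
S_t+u^0\cdot\nabla S+c^0|\nabla S|=-\mu/2\qquad\mbox{everywhere.}
$$
The solution $\bar U$ of Proposition \ref{propB} differs from $U^0$ by $O(b)$. For small $b$, it is therefore defined in $\mathcal O=\{\xi_2>\Gamma_\psi+\mu/4\}$, and \eqref{super} holds there with $\nu=k\mu$. By Lemmas \ref{lemfar} and \ref{lemsweep},
$$
U=\bar U\qquad\mbox{for }\xi_2>\Gamma_\psi(\xi_1)+\mu/2 .
$$
All of this is uniform in $\psi$.

The angles $\Theta(\psi)$ fill a neighborhood of $\Theta(\phi)$. So there is a disc $\mathcal N$ around $u_V+c_Ve(\Theta(\phi))$, independent of $\mu$ and lying to the left of the strip, such that $U=\bar U$ in $\mathcal N\cap\{|\xi-u_V|\ge c_V+\mu\}$. Thus $U$ has an end point. Since $U^0=V$ in $\mathcal N$, \eqref{energy} gives property (b) of Proposition \ref{propend}. This contradicts that proposition.

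\vskip4pt\noindent
(ii) At this angle the two waves do not refract each other, as in Suchkov's solution \cite{Suchkov}. Put
$$
f_1=\min\Big\{a,\Big(\frac{1-\xi\cdot e(0)}{1+\kappa}\Big)_+\Big\},\qquad
f_2=\min\Big\{b,\Big(\frac{1-\xi\cdot e(\phi)}{1+\kappa}\Big)_+\Big\},
$$
and
$$
w=1/\kappa-f_1-f_2,\qquad u=-f_1e(0)-f_2e(\phi).
$$
Where $0<f_1<a$, we have
$$
(\xi-u)\cdot e(0)-c=(\cos\phi+\kappa)f_2=0 .
$$
Likewise $(\xi-u)\cdot e(\phi)=c$ where $0<f_2<b$. By Section 2.1, this Lipschitz function solves \eqref{ss}. It attains the data \eqref{dataB}.
\end{proof}

\begin{rem}
The oscillation of $U$ is used only in Lemma \ref{lemsweep}. There it is used at boundary points of a region $\{S>z_*\}$ in which $U$ is a known Lipschitz flow $\bar U$. So the jump in Theorems \ref{thmA} and \ref{thmB} occurs at such a point. Suppose that $U$ is piecewise $C^1$ near that point, with a single $C^1$ surface of discontinuity. A slip line or contact discontinuity would be tangent to $(1,\bar u)$, and by \eqref{super} it would enter $\{S>z_*\}$. The discontinuity is therefore a shock.
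\end{rem}

\section{Relation to the four-quadrant Riemann problem}
Let $(w_i,u_i)$ be the state in the $i$-th quadrant, and normalize $w_1=1/\kappa$. Up to symmetry, there are two configurations with four rarefaction waves; see \cite{ZZ,LL}. In the \emph{forward} configuration,
\begin{equation}\label{conf1}
\begin{aligned}
(w_2,u_2)&=(w_1-a,\ (-a,0)), & (w_1,u_1)&=(w_1,\ (0,0)),\\
(w_3,u_3)&=(w_1-a-b,\ (-a,-b)),\quad & (w_4,u_4)&=(w_1-b,\ (0,-b)).
\end{aligned}
\end{equation}
In the \emph{bi-symmetric} configuration,
\begin{equation}\label{conf2}
\begin{aligned}
(w_2,u_2)&=(w_1-2a,\ (-a,a)), & (w_1,u_1)&=(w_1,\ (a,a)),\\
(w_3,u_3)&=(w_1,\ (-a,-a)),\quad & (w_4,u_4)&=(w_1-2a,\ (a,-a)).
\end{aligned}
\end{equation}

\begin{cor}\label{cor}
Let $\gamma>1$.
\begin{itemize}
\item[(i)] For every sufficiently small $a>0$, each admissible solution with the data \eqref{conf2} has $\omega(U)\ge ka^2$.
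\item[(ii)] For every $a\in(0,1/\kappa)$ and every sufficiently small $b>0$, depending on $a$, each admissible solution with the data \eqref{conf1} has $\omega(U)\ge k(a)b^2$.
\end{itemize}
In both cases there is no continuous admissible solution, self-similar or not.
\end{cor}

\begin{proof}
In \eqref{conf2} all four waves have strength $2a$, and waves on opposite rays have opposite normals. So no wave has a partner, and Theorem \ref{thmA} applies with $\lambda=1$. The data \eqref{conf1} are \eqref{dataB} with $\phi=\pi/2$. Since $\kappa>0$, Theorem \ref{thmB}(i) applies.
\end{proof}

The strengths cannot be left unrestricted in (i), because of the continuous solutions for strong waves in \cite{LZ2}. We do not locate the transition between the two regimes. We also do not treat \eqref{conf1} when $a$ and $b$ are comparable. For weak waves of comparable strength, the two end points on each side of the first quadrant nearly coincide, and the hypothesis \eqref{jump} is lost. That case needs an analysis of a Goursat problem close to the sonic circle.

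\end{document}
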